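# A few passes suffice: a short proof of the approximation schemes for sequential posted pricing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakraborty, Even-Dar, Guha, Mansour and Muthukrishnan gave polynomial-time approximation schemes for optimal sequential posted pricing of $K$ identical units, both non-adaptive and adaptive, for all $K$. We give a short, self-contained proof of their theorem. For bounded $K$, some near-optimal mechanism makes only a bounded number of passes through the buyers in the fixed order $1,\dots,n$. Such a mechanism can be built one buyer at a time, and a single dynamic program does this in both settings.

## 1. The theorem and its history

A seller has $K$ identical units and faces $n\ge K$ buyers, each of whom wants one unit. Their values $X_1,\dots,X_n\ge0$ are independent. As in [1], each has a known distribution with at most $L$ support points. The distributions are given as rational numbers of total bit length $N$.

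An *offer* $a=(i,v)$ proposes the price $v_a=v$ to buyer $i$. The buyer is *willing* if $X_i\ge v$, which has probability $p_a$. A willing buyer who receives the offer takes a unit and pays $v$. Offers are made one at a time while stock remains, at most one to each buyer.

A non-adaptive mechanism (**SPM**) fixes its sequence of offers in advance. An adaptive mechanism (**ASPM**) may choose each offer using the earlier responses. What a mechanism *earns* is its expected revenue.

**Theorem.** *For every fixed $\varepsilon\in(0,\frac12]$ there are deterministic polynomial-time algorithms, with $K$ part of the input, that compute*

1. *an SPM earning at least $1-\varepsilon$ times as much as the best SPM;*
2. *an ASPM earning at least $1-\varepsilon$ times as much as the best ASPM.*

### Previous results

Chawla, Hartline, Malec and Sivan [2] obtained the factor $1-1/e$. The theorem above is the main result of Chakraborty et al. [1]. For large $K$ they use a linear program to obtain the factor $1-1/\sqrt{2\pi K}$, which Yan [3] found independently. Most of the work in [1] concerns bounded $K$.

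Fu, Li and Xu [4] later gave a general framework that covers adaptive selection of a bounded number of items. It builds on the block-adaptive policies of [5, 6], and it too truncates policies and approximates the transition probabilities of blocks. Segev and Singla [7] and Liu et al. [8] treat the single-choice optimal ordering problem, a close relative of the case $K=1$. By rounding linear or convex programs they achieve time $f(\varepsilon)\,\mathrm{poly}(N)$, which we do not attempt. I know of no later proof of the whole theorem that is simpler than the one in [1].

### What is new

The contribution is the proof for bounded $K$. The proof in [1] forms groups of offers that may be reordered because their *total acceptance probability is tiny*. It therefore has to:

- discretize the probabilities;
- truncate mechanisms to bound their total acceptance probability;
- distinguish big buyers from small ones;
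- linearize sale probabilities and control the second-order errors;
- enumerate weight configurations and solve a generalized assignment problem for each.

We form groups that may be reordered because their *prices are close, or all very high*. Such a group can have any total acceptance probability, and we put it in the order $1,\dots,n$ (Lemma 2). Adding the next buyer to a partial solution then only appends offers to the ends of groups, so a direct dynamic program applies (Lemma 4). None of the five steps above is needed, and the instance is changed only by scaling. We also recover the running-time bounds and the large-$K$ constant of [1].

Some ingredients are borrowed, though all are proved here. The split into large and small $K$ is from [1], and Lemma 1 is a short version of the arguments in [1, 3]. Grouping offers by continuation value, as in Lemma 3, has precedents in the pivotal nodes of [1] and in [4–7]. Treating very high values separately is standard (see, e.g., [9]). So is keeping one partial solution per rounded state [10, 11].

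### Conventions

We use only prices in the buyer's support. Raising a price to the next support point changes no response, and a price above the support amounts to skipping the buyer. There are thus finitely many deterministic mechanisms. Randomized ones are mixtures of these and do no better.

A *list* $P$ is a possibly empty sequence of offers to distinct buyers. To *run $P$ with quota $c$* is to make its offers in order until $c$ units are sold or the list ends. An SPM is a list run with quota $K$.

Let $r(P,c)$ be what such a run earns, and let $\pi(P,c,j)$ be the probability that it sells exactly $j$ units. Both can be computed exactly in polynomial time, by conditioning on the first response and tabulating over suffixes of $P$.

## 2. The linear program

Let $U$ be the value of the following program, which has one variable for each offer:

$$
\max\sum_a v_ap_ax_a\quad\text{subject to}\quad \sum_a p_ax_a\le K,\qquad \sum_{a\text{ to buyer }i}x_a\le1\ \ \text{for all } i,\qquad x\ge0 .
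$$

**Lemma 1.** *Every ASPM earns at most $U$. In polynomial time one can find an SPM earning at least $\alpha_KU$, where*

$$
\alpha_K=1-\frac{K^K}{K!\,e^K}\ \ge\ 1-\frac1{\sqrt{2\pi K}}\ >\ \frac12 .
$$

*Proof.* Given an ASPM, let $x_a$ be the probability that it makes offer $a$. Whether it does so is independent of that buyer's value. Hence it sells $\sum p_ax_a\le K$ units in expectation, $x$ is feasible, and it earns $\sum v_ap_ax_a\le U$.

Now let $x$ be an optimal vertex. Independently for each buyer, choose that buyer's offer $a$ with probability $x_a$, and no offer with the remaining probability. Run the chosen offers in decreasing order of price.

Let $Y_t$ count the willing buyers whose price exceeds $t$. The revenue is $\int_0^\infty\min(K,Y_t)\,dt$. The means $\mu_t=\mathbb EY_t$ satisfy $\mu_t\le K$ and $\int_0^\infty\mu_t\,dt=U$. So it suffices to show that $\mathbb E\min(K,Y_t)\ge\alpha_K\mu_t$.

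The variable $Y_t$ is a sum of independent Bernoulli variables. For any integer $b$, the concave function $f(j)=\min(K,b+j)$ satisfies $f(j)\le f(0)+j(f(1)-f(0))$ for integers $j\ge0$, with equality at $0$ and $1$. Replacing one summand by an independent Poisson variable of the same mean therefore cannot increase $\mathbb E\min(K,Y_t)$. Replacing them all gives

$$
\mathbb E\min(K,Y_t)\ge\varphi(\mu_t),\qquad\text{where }\varphi(\mu)=\mathbb E\min(K,\mathrm{Poi}(\mu)).
$$

We have $\varphi(0)=0$, and $\varphi'(\mu)=\Pr[\mathrm{Poi}(\mu)<K]$ is decreasing. Hence $\varphi(\mu_t)\ge\mu_t\varphi(K)/K$. Put $q_j=e^{-K}K^j/j!$ and $q_{-1}=0$. Then

$$
K-\varphi(K)=\sum_{j=0}^K(K-j)q_j=K\sum_{j=0}^K(q_j-q_{j-1})=Kq_K .
$$

Thus $\varphi(K)/K=\alpha_K$. The lower bound on $\alpha_K$ is Stirling's inequality.

It remains to remove the randomness. With slack variables the program has $n+1$ equations, so at most $n+1$ variables are positive at a vertex. Each buyer accounts for at least one, counting that buyer's slack. So at most one buyer's choice is random, and it has two outcomes. Evaluate both lists and keep the better one. ∎

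The theorem is trivial if $U=0$. Otherwise, scale the values so that $U=1$. Then:

> **(∗)** Every mechanism selling at most $K$ units earns at most $1$. The best SPM and the best ASPM each earn at least $\frac12$.

Fix the parameters

$$
h=\lceil 8K/\varepsilon\rceil,\qquad H=h^2,\qquad m=H^2+1 .
$$

## 3. Any list can be reordered into a few passes

A *pass* is a list whose buyers appear in increasing order of index.

**Lemma 2.** *Every list $P$ can be reordered into a concatenation $P'$ of $m$ passes such that*

$$
r(P',c)\ge r(P,c)-\frac{c+1}{H}\qquad\text{for }1\le c\le K .
$$

*Proof.* Split each price $v$ into its *base* $\min(v,H)$ and its *excess* $(v-H)^+$. Define its *class* to be $\lfloor H\min(v,H)\rfloor\in\{0,\dots,H^2\}$. Sort the offers by decreasing class, breaking ties by increasing buyer index. Each class is then a pass. We compare the bases and the excesses collected by the two orders.

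*Bases.* Fix all the values. Both orders sell the same number of units, at most $c$, and $P'$ sells to the willing buyers of highest class. A base lies between $\text{class}/H$ and $(\text{class}+1)/H$. So the total base collected falls by at most $c/H$.

*Excesses.* Only the top class, where $v\ge H$, has any excess. Let $q$ be the probability that some buyer in this class is willing. Running this class alone with quota $1$ earns at least $qH$, so $q\le1/H$ by (∗).

The top class comes first in $P'$, so each of its offers is reached with probability at least $1-q$. Hence $P'$ collects expected excess at least

$$
(1-1/H)\sum_{a\in P}p_a(v_a-H)^+ .
$$

The expected excess collected by $P$ is at most the sum in this display, and by (∗) it is also at most $1$. So the expected excess falls by at most $1/H$. ∎

## 4. Mechanisms made of passes

A *plan* places a pass $P_s$ at each node $s$ of a rooted tree $T$, so that no buyer appears twice on any root-to-leaf path. Execution starts at the root. It stops when the stock is gone or the next node does not exist. We use two fixed formats.

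- **Non-adaptive.** The tree is a path of $m$ nodes. Run each pass in turn, with the current stock as its quota. This is an SPM.
- **Adaptive.** The tree consists of the binary strings of length less than $Khm$ with fewer than $K$ ones, and its root is the empty string. At node $s$, run $P_s$ with quota $1$. Move to $s1$ after a sale and to $s0$ otherwise. This is an ASPM.

In the adaptive format, $s$ is determined by the positions of the ones in the string $s1$. These form a nonempty set of at most $K$ elements of $\{1,\dots,Khm\}$, so $|T|\le(Khm)^K$. In neither format does $T$ depend on $n$.

**Lemma 3.** *In each format, some plan earns at least $\mathrm{OPT}-3K/h$, where $\mathrm{OPT}$ is the optimum over SPMs or over ASPMs, respectively.*

*Proof.* In the non-adaptive format, apply Lemma 2 to an optimal list and note that $(K+1)/H\le3K/h$.

For the adaptive format, let $V(S,k)$ be the most an ASPM can earn from a set $S$ of buyers with $k\le K$ units. We prove the following by induction on $k$:

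> For every $S$, some plan earns at least $V(S,k)-3k/h$, uses only buyers in $S$, and has nonempty passes only at strings of length less than $khm$ with fewer than $k$ ones.

For $k=0$, take the empty plan. For $k\ge1$, take an optimal ASPM for $(S,k)$. Let $a_1,\dots,a_\ell$ be the offers it makes when everyone refuses. Let $S_j\subseteq S$ be the buyers remaining after $a_1,\dots,a_j$, and put $u_j=V(S_j,k-1)$. If $J$ is the index of the first accepted offer, then by independence

$$
V(S,k)\le\mathbb E[v_{a_J}]+\mathbb E[u_J], \tag{1}
$$

where both random variables are $0$ if nobody accepts.

The sets $S_j$ shrink, so $1\ge u_1\ge\dots\ge u_\ell\ge0$. We can therefore cut $a_1,\dots,a_\ell$ into at most $h$ consecutive *blocks*, within each of which $u_j$ varies by at most $1/h$.

Reorder each block into $m$ passes by Lemma 2. Place these at most $hm$ passes in order along the all-zero path of $T$. After a sale in a pass of the block whose last original index is $e$, continue with the inductive plan for $(S_e,k-1)$.

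No buyer of $S_e$ occurs in this block or an earlier one, so no buyer repeats on a path. Each inductive plan is attached at a string of length at most $hm$ with a single one, so the restrictions on strings hold as well.

Reordering a block does not change whether it contains a willing buyer. So each block is reached with the same probability as before, and the first sale occurs in the same block as before. We compare with the two terms of (1).

- The expected revenue from the first sale falls by at most $2/H$ per block, by Lemma 2 with $c=1$. This is at most $2/h$ in total.
- After the first sale, the plan earns at least $u_e-3(k-1)/h$, where $e$ ends the block containing $J$. Moreover, $u_e\ge u_J-1/h$.

The total loss is at most $2/h+1/h+3(k-1)/h=3k/h$. ∎

## 5. Finding a good plan

**Lemma 4.** *In either format, a plan earning within $1/h$ of the best plan can be found in time $(nLh|T|)^{O(K^2|T|)}\,\mathrm{poly}(N)$.*

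*Proof.* A *role* for a buyer specifies, at each node, an offer to that buyer or nothing, with at most one offer on each root-to-leaf path. Each buyer has at most $(L+1)^{|T|}$ roles. Since the order within a pass is fixed, a plan is exactly a choice of one role for each buyer.

An *$i$-plan* is a plan that uses only buyers $1,\dots,i$. *Completing* it means giving roles to the later buyers, which only appends offers to the ends of its passes.

Put $\gamma=1/\big(nh(K+2)|T|\big)$. The *signature* of a plan consists of the numbers

$$
r(P_s,c)\quad\text{and}\quad\pi(P_s,c,j)\qquad(s\in T,\ \ 1\le c\le K,\ \ 0\le j\le K),
$$

each rounded down to a multiple of $\gamma$. By (∗) they all lie in $[0,1]$, so there are at most $(1+1/\gamma)^{K(K+2)|T|}$ signatures.

> **Algorithm.** Start with the empty plan. For $i=1,\dots,n$, extend every retained plan by every role of buyer $i$, and retain one of the resulting plans for each signature that occurs. Output the retained $n$-plan that earns the most.

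**Claim.** *If two $i$-plans with the same signature are completed with the same roles, the results earn within $1/(nh)$ of each other.*

At node $s$, the two completed plans hold concatenations $P_sQ_s$ and $P'_sQ_s$ with a common suffix $Q_s$. Let $W(s,k)$ be what the first completed plan earns when started at $s$ with stock $k\ge1$, and let $c$ be the quota it uses there. By independence,

$$
W(s,k)=r(P_s,c)+\sum_{j=0}^c\pi(P_s,c,j)\,w_j , \tag{2}
$$

where $w_j$ is what it earns after $P_s$ if $j$ units were sold in $P_s$. By (∗), $0\le w_j\le1$. Use primes for the same quantities in the second plan.

The number $w_j$ equals $r(Q_s,c-j)$ plus an average of values of $W$ at children of $s$, counting $0$ when execution stops. The weights in this average depend only on $Q_s$, $k$ and $j$, so they are the same for both plans.

Suppose that $|W-W'|\le\Delta$ at all children of $s$ and for all stocks, taking $\Delta=0$ at a leaf. Then $|w_j-w'_j|\le\Delta$. Since the signatures agree, (2) gives

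$$
|W(s,k)-W'(s,k)|\le\gamma+\sum_{j=0}^c\gamma\,w_j+\sum_{j=0}^c\pi(P'_s,c,j)\,\Delta\le(K+2)\gamma+\Delta .
$$

By induction from the leaves, the difference at the root is at most $(K+2)\gamma|T|=1/(nh)$. This proves the claim.

Now fix a best plan. We show by induction that after step $i$, some retained $i$-plan earns within $i/(nh)$ of it when completed with the best plan's roles for the later buyers. This is clear for $i=0$. In step $i$, the algorithm extends the previous such plan by the best plan's role for buyer $i$. It retains a plan with the same signature as this extension, which by the claim costs at most a further $1/(nh)$. Taking $i=n$ gives the guarantee.

Each step examines at most one candidate for each pair of a signature and a role. Signatures are computed from $r$ and $\pi$, and the final plans are evaluated by (2). All these numbers have polynomial bit length. The time bound follows. ∎

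## 6. Proof of the theorem

If $K\ge\varepsilon^{-2}$, output the SPM of Lemma 1. It earns at least $(1-\varepsilon)U$, and $U$ bounds both optima, so it proves both parts.

Otherwise, run the algorithm of Lemma 4 in the required format. By Lemmas 3 and 4 and (∗), its output earns at least

$$
\mathrm{OPT}-\frac{3K+1}{h}\ \ge\ \mathrm{OPT}-\frac\varepsilon2\ \ge\ (1-\varepsilon)\,\mathrm{OPT}.
$$

Substituting $|T|=m$ and $|T|\le(Khm)^K$ into Lemma 4 gives the running times

$$
(nL/\varepsilon)^{\mathrm{poly}(K/\varepsilon)}\,\mathrm{poly}(N)\ \ \text{for SPMs},\qquad (nL/\varepsilon)^{(K/\varepsilon)^{O(K)}}\,\mathrm{poly}(N)\ \ \text{for ASPMs}.
$$

These have the same form as the bounds in [1], where $L$ is polynomial in $n$. Since $K<\varepsilon^{-2}$, both exponents are bounded by a function of $\varepsilon$ alone. ∎
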